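\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{problem}{Problem}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\wt}{\widetilde}
\newcommand{\cV}{\mathcal V}
\begin{document}

\noindent\textbf{\Large The Heyde and Skitovich--Darmois theorems for arbitrary locally compact Abelian groups without restrictions on characteristic functions}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
Let $\xi_1$ and $\xi_2$ be independent random variables in a second countable locally compact Abelian group $X$, let $\alpha$ be a topological automorphism of $X$, and let $L_1=\xi_1+\xi_2$, $L_2=\xi_1+\alpha\xi_2$. We determine all pairs $(X,\alpha)$ for which the symmetry of the conditional distribution of $L_2$ given $L_1$ forces the distributions of $\xi_j$ to be convolutions of Gaussian and Haar distributions. We solve the same problem for the independence of $L_1$ and $L_2$. Nothing is assumed about the group, the automorphism, or the zeros of the characteristic functions. For a larger class of pairs, containing all those with $\Ker(I-\alpha)=\{0\}$, we find all solutions of the Heyde equation. The proofs rest on a description of all product distributions that an injective homomorphism of locally compact Abelian groups carries to product distributions.

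\section{Introduction}

Let $X$ be a second countable locally compact Abelian group and let $\alpha$ be a topological automorphism of $X$. Consider independent $X$-valued random variables $\xi_1$, $\xi_2$ with distributions $\mu_1$, $\mu_2$, and put
\begin{equation}\label{forms}
L_1=\xi_1+\xi_2,\qquad L_2=\xi_1+\alpha\xi_2.
\end{equation}
Our starting point is a theorem of G.~Feldman \cite[Theorem 2.1]{F24}.

\begin{thmA}
Suppose that no subgroup of $X$ is topologically isomorphic to $\mathbb T^2$, that $\Ker(I+\alpha)=\{0\}$, and that the characteristic functions of $\mu_1$ and $\mu_2$ have no zeros. If $L_2$ has a symmetric conditional distribution given $L_1$, then each $\mu_j$ is the convolution of a Gaussian distribution and a distribution on $G=\{x\in X:2x=0\}$.
\end{thmA}

On the real line this is the two-variable case of Heyde's theorem \cite{He}, a companion of the Skitovich--Darmois theorem, in which $L_1$ and $L_2$ are assumed independent (see \cite{KLR}). On a group, the hypothesis on zeros excludes the Haar distributions of nonzero compact subgroups, which are counterparts of the Gaussian law. Without that hypothesis the natural conclusion is $\mu_j\in\Gamma(X)*I(X)$, where $\Gamma(X)$ is the set of Gaussian distributions and $I(X)$ is the set of shifts of Haar distributions of compact subgroups.

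Whether this conclusion holds has been studied one class of groups at a time. For the Heyde theorem there are results on finite groups \cite{F04}, products of $\mathbb R^n$ with discrete groups \cite{F17,My20}, the $p$-adic numbers \cite{F15a}, solenoids \cite{My13}, and compact totally disconnected or connected groups \cite{F21}. For the Skitovich--Darmois theorem see \cite{FG,F15b}, and see \cite{Ma} for $n$ forms of $n$ variables. The monographs \cite{F08,F23} survey the subject. The closest recent works are \cite{F25,F26}. There the Heyde problem is solved with no restriction on $\alpha$ or on zeros for certain compact totally disconnected groups, for quasicyclic groups, and for discrete torsion groups with cyclic $p$-components of odd order and their products with $\mathbb R$.

We treat all groups at once. First, we describe all independent random variables for which a given injective system of linear forms is independent (Theorem \ref{th1}). Secondly, we find all pairs of distributions with Heyde's symmetry property under the condition
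\begin{equation}\label{H}
K\cap\Ker(I-\alpha)=\{0\}\ \text{ for every compact subgroup $K$ with }2K\subset(I-\alpha)K
\end{equation}
(Theorem \ref{th2}). Thirdly, for completely arbitrary $X$ and $\alpha$, we give necessary and sufficient conditions for the Heyde theorem and for the Skitovich--Darmois theorem to hold with the conclusion $\mu_j\in\Gamma(X)*I(X)$ (Theorems \ref{th3} and \ref{th4}). We do not describe all solutions when \eqref{H} fails. In particular, Theorem A is not contained in our results.

Theorem \ref{th1} has Euclidean predecessors in the Ghurye--Olkin theorem \cite{GO} and in Courtade's description of measures that split along several subspaces \cite{Co}. The passage from Heyde's condition to a pair of independent forms is due to Myronyuk (see \cite[Corollary 9.7]{F23}). Finite differences, integration over compact subgroups, and counterexamples obtained by perturbing Haar distributions are established tools in this subject \cite{FG,F08,F21}. The main new ingredient is Lemma \ref{core}. It handles zeros by means of commutators of projections, and it splits off a Gaussian factor without leaving the class of positive measures.

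We use the structure and duality theory of \cite{HR}. All locally compact groups below are Abelian and second countable. We write $Y=X^*$ for the character group, $(x,y)$ for the pairing, $A(Y,K)$ for an annihilator, $\wt\alpha$ for an adjoint homomorphism, and $I$ for the identity map. The symbols $E_x$, $m_K$ and $\hat\mu$ stand for the unit mass at $x$, the Haar distribution of a compact subgroup $K$, and the characteristic function of $\mu$. The image of $\mu$ under $x\mapsto-x$ is $\bar\mu$. Put
$$K(\mu)=\{x\in X:\mu*E_x=\mu\}.$$
The annihilator of $K(\mu)$ is the open subgroup generated by $\{y:\hat\mu(y)\ne0\}$, so $K(\mu)$ is compact.

A \emph{quadratic form} is a real function with $\varphi(u+v)+\varphi(u-v)=2\varphi(u)+2\varphi(v)$. A nonnegative quadratic form can be written as $\|r(y)\|^2$, where $r$ is a homomorphism into a real Hilbert space. The symmetric Gaussian distributions are those with $\hat\gamma=e^{-\varphi}$, where $\varphi$ is any continuous nonnegative quadratic form on $Y$. Their shifts form $\Gamma(X)$ \cite[Chapter IV]{Pa}.

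Three standard facts will be used without comment. If $g$ is positive definite and $g(0)=1$, then $\{y:|g(y)|=1\}$ is a subgroup, and $|g|$ is constant on its cosets. If $|\hat\mu|=1$ on a subgroup $H$, then $\mu$ is supported in a coset of $A(X,H)$. A continuous map that is injective on a $\sigma$-compact set is injective on distributions concentrated on that set.

\section{Independent linear forms with injective matrix}

Let $X_1,\dots,X_n$ and $Z_1,\dots,Z_m$ be locally compact Abelian groups, let $Y_i=X_i^*$, and let $\alpha_{ji}:X_i\to Z_j$ be continuous homomorphisms. They define a homomorphism
$$T:\prod_iX_i\to\prod_jZ_j,\qquad (Tx)_j=\sum_i\alpha_{ji}x_i.$$

\begin{theorem}\label{th1}
Assume that $T$ is injective. Let $\xi_i$ be independent random variables with values in $X_i$ and distributions $\mu_i$. The linear forms $L_j=\sum_i\alpha_{ji}\xi_i$, $j=1,\dots,m$, are independent if and only if
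\begin{equation}\label{dec}
\mu_i=m_{K_i}*\gamma_i*\omega_{i1}*\dots*\omega_{im}*E_{x_i},\qquad i=1,\dots,n,
\end{equation}
where $x_i\in X_i$ and the following conditions hold.
\begin{enumerate}
\item[\rm(i)] The $K_i\subset X_i$ are compact subgroups, and $T(K_1\times\dots\times K_n)=K_1'\times\dots\times K_m'$ for some subgroups $K'_j\subset Z_j$.
\item[\rm(ii)] The $\gamma_i$ are symmetric Gaussian distributions, $\hat\gamma_i=e^{-\varphi_i}$, and
$$\sum_i\varphi_i\Big(\sum_j\wt\alpha_{ji}v_j\Big)=\sum_{i,j}\varphi_i(\wt\alpha_{ji}v_j)\quad\text{for all }v_j\in A(Z_j^*,K_j').$$
\item[\rm(iii)] The distribution $\omega_{ij}$ is supported in
$W_{ij}=\{x\in X_i:\alpha_{li}x\in K_l'\text{ for all }l\ne j\}$.
\end{enumerate}
One can take $K_i=K(\mu_i)$.
\end{theorem}

Thus, modulo the Haar part, each $\xi_i$ is the sum of a Gaussian variable and of independent variables each of which enters only one form. The proof requires two lemmas. The first involves no topology.

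\begin{lemma}\label{core}
Let $f$ be a positive definite function on an Abelian group $V$ such that $f(0)=1$ and the set $P=\{y:f(y)\ne0\}$ generates $V$. Let $e_1,\dots,e_n$ and $e'_1,\dots,e'_m$ be the projections of two direct decompositions of $V$, and suppose that
$$f(y)=\prod_if(e_iy)=\prod_jf(e'_jy),\qquad y\in V.$$
Put $c_{ij}=e_ie'_j-e'_je_i$ and $N=\sum_{i,j}c_{ij}V$. Then there is a nonnegative quadratic form $Q$ on $V$ with the following properties:
\begin{enumerate}
\item[\rm(a)] $Q(y)=\sum_iQ(e_iy)=\sum_jQ(e'_jy)$;
\item[\rm(b)] the function $g=e^Qf$ is positive definite, and $|g|=1$ on $N$;
\item[\rm(c)] $Q\circ S=Q$ for every automorphism $S$ of $V$ such that $|f\circ S|=|f|$ and $SN=N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $N$ is invariant under all the projections. Indeed, modulo $N$,
$$e_kc_{ij}y=\delta_{ki}e_ie_j'y-e_ke'_je_iy\equiv\delta_{ki}e_ie'_jy-e'_je_ke_iy=\delta_{ki}c_{ij}y\equiv0,$$
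and the same argument applies to $e'_l$.

\smallskip
\emph{1. The behavior of $f$ along $N$.} Let $e$ be any of the projections and put $\bar e=I-e$. Then $f(y)=f(ey)f(\bar ey)$. Hence $y\in P$ if and only if $ey,\bar ey\in P$. Also $P=-P$. Define
$$C(x,y)=\frac{f(x+y)}{f(x)f(y)},\qquad x,y\in P.$$
For $x,x',y\in P$ we have $C(ex+\bar ex',y)=C(ex,ey)C(\bar ex',\bar ey)$. Taking $x'=0$ or $x=0$ and using the symmetry of $C$, we obtain
\begin{equation}\label{C}
C(ex,y)=C(ex,ey)=C(x,ey),\qquad C(ex+\bar ex',y)=C(ex,y)C(\bar ex',y).
\end{equation}

Now let $e$ be one of the $e_i$ or $\bar e_i$, let $e'$ be one of the $e'_j$, and put $c=ee'-e'e$. Since $c=ee'\bar e-\bar ee'e$ and $ee'\bar e=c\bar e$, the elements
$$h=ee'\bar eb,\qquad b\in P,$$
form a symmetric set of generators of $N$. Take such an $h$, and take $a,y\in P$. The element $z=e'(ea+\bar eb)+\bar e'ea$ lies in $P$, and $a+h=ez+\bar ea$. So $a+h\in P$. By \eqref{C},
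\begin{align*}
C(ez,y)=C(z,ey)&=C(ea+\bar eb,e'ey)\,C(\bar e'ea,ey)\\
&=C(e'ea,ey)\,C(h,y)\,C(\bar e'ea,ey)=C(ea,y)\,C(h,y).
\end{align*}
Multiplication by $C(\bar ea,y)$ gives $C(a+h,y)=C(a,y)C(h,y)$. By induction on the number of generators, $P+N=P$, and for each $y\in P$ the function $C(\cdot,y)$ is a homomorphism of $N$ into $\mathbb C\setminus\{0\}$.

For a generator $h=ee'\bar eb$, formula \eqref{C} gives $C(h,y)=C(\bar ee'ey,b)$. Since $\bar ee'eV\subset N$, the right-hand side is defined and multiplicative for all $y\in V$. As $P$ generates $V$, the restriction of $C$ to $N\times P$ extends uniquely to a function on $N\times V$ that is multiplicative in each variable. It is symmetric on $N\times N$ and satisfies $C(eh,y)=C(h,ey)$ for every projection $e$. It is real, because $C(h,y)=C(-h,-y)=\overline{C(h,y)}$ for $y\in P$. Moreover,
\begin{equation}\label{along}
f(y+h)=f(y)f(h)C(h,y),\qquad y\in V,\ h\in N,
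\end{equation}
since both sides vanish when $y\notin P$.

Put $B(h,y)=-\frac12\ln|C(h,y)|$. Setting $y=-h$ in \eqref{along}, we get $B(h,h)=-\ln|f(h)|\ge0$. Write $\|h\|^2=B(h,h)$ and $D(y,h)=-\|h\|^2-2B(h,y)$. Then
\begin{equation}\label{D}
|f(y+h)|=|f(y)|e^{D(y,h)},\qquad D(y,h+h')=D(y,h')+D(y+h',h).
\end{equation}

\emph{2. Positive definite modifications of $f$.} Let $\theta$ be an endomorphism of $V$ with $(\theta-I)V\subset2N$. Consider the quadratic form $Q_\theta(y)=D(y,\theta y-y)$. Since $C$ is real, it is positive on $2N\times V$. By \eqref{along}, $f/|f|$ is therefore a character of $2N$, and
$$f(\theta y)=\chi(y)e^{Q_\theta(y)}f(y),$$
where $\chi$ is a character of $V$. Hence $e^{Q_\theta}f$ is positive definite. If $\theta'$ is another such endomorphism, \eqref{D} shows that
\begin{equation}\label{cocycle}
Q_{\theta\theta'}=Q_\theta\circ\theta'+Q_{\theta'},\qquad Q_\theta(y)\le-\ln|f(y)|\quad(y\in P).
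\end{equation}

\emph{3. A contraction.} Let $\mathcal H$ be the real Hilbert space obtained from $N\otimes\mathbb R$ and $B$ by factoring out the null vectors and completing. The $e_i$ and $e'_j$ induce orthogonal projections of $\mathcal H$. Each $c=c_{ij}$ is one quarter of the commutator of the isometries $2e_i-I$ and $2e'_j-I$. It is thus skew-adjoint with norm at most $1/2$. So $\theta_c=I+2c^2$ is self-adjoint on $\mathcal H$, with spectrum in $[1/2,1]$. For every $y\in V$,
\begin{equation}\label{gain}
Q_{\theta_c}(y)=-4\|c^2y\|^2-4B(c^2y,y)=4\|cy\|^2-4\|c^2y\|^2\ge3\|cy\|^2.
\end{equation}
For $y\in P$, formulas \eqref{cocycle} and \eqref{gain} give $3\sum_{k\ge0}\|c\theta_c^ky\|^2\le-\ln|f(y)|$. Hence $\theta_c^k(cy)\to0$ in $\mathcal H$.

List the endomorphisms $\theta_{c_{ij}}$ as $\theta_1,\dots,\theta_r$, and put $\Theta=\theta_1\cdots\theta_r\theta_r\cdots\theta_1$. On $\mathcal H$ this is a nonnegative self-adjoint contraction. Suppose that $\Theta x=x$. Each successive factor preserves the norm of $x$ and therefore fixes $x$. Consequently
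$$\langle x,cy\rangle=\langle x,\theta_c^k(cy)\rangle\to0\qquad\text{for all }c=c_{ij}\text{ and }y\in P.$$
The elements $cy$ generate $N$, so $x=0$. By the spectral theorem, $\Theta^k\to0$ strongly on $\mathcal H$.

\smallskip
\emph{4. Passage to the limit.} By \eqref{cocycle} and \eqref{gain}, the quadratic forms $Q_{\Theta^k}$ are nonnegative on $V$, nondecreasing in $k$, and bounded at each point of $P$. Their square roots are subadditive, and $P$ generates $V$. So they converge on $V$ to a nonnegative quadratic form $Q$. By step 2, $g=e^Qf$ is positive definite. For $h\in N$ we have $Q_{\Theta^k}(h)=\|h\|^2-\|\Theta^kh\|^2\to\|h\|^2$, whence $|g(h)|=1$. This proves (b).

It follows that $|g(y+h)|=|g(y)|$ for $h\in N$. By \eqref{D}, $Q(y)-Q(y+h)=D(y,h)$ for $y\in P$. Each side is $-\|h\|^2$ plus an additive function of $y$, so the equality holds for all $y\in V$. Thus $D(y,h)\le Q(y)$. Together with the definition of $Q$, this gives
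$$Q(y)=\sup_{h\in N}D(y,h),\qquad y\in V.$$
Property (a) follows, because $N=\bigoplus_ie_iN$ and $D(y,h)=\sum_iD(e_iy,e_ih)$, and likewise for the $e'_j$. Property (c) follows because $B$ is determined by $N$ and $|f|$.
\end{proof}

\begin{lemma}\label{phase}
Let $g$ be a positive definite function on $Y=X^*$ such that $g(0)=1$ and $|g|$ is continuous at zero. Then $g=\chi\hat\omega$, where $\omega$ is a distribution on $X$ and $\chi$ is a possibly discontinuous character of $Y$.
\end{lemma}

\begin{proof}
Let $bX$ be the compact group of all characters of $Y$. It contains $X$ as a $\sigma$-compact subgroup. By Bochner's theorem for $Y$ with the discrete topology, $g=\hat\rho$ for a regular probability measure $\rho$ on $bX$. The positive definite function $|g|^2$ is continuous, so $\rho*\bar\rho$ is concentrated on $X$. Hence $\int\rho(X+\chi)\,d\rho(\chi)=1$, and $\rho(X+\chi)=1$ for some $\chi\in bX$. Take $\omega=\rho*E_{-\chi}$.
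\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $X=\prod X_i$, $Y=\prod Y_i$, $\xi=(\xi_1,\dots,\xi_n)$ and $\mu=\mu_1\times\dots\times\mu_n$.

Suppose that \eqref{dec} holds, and put $K=\prod K_i$. By (i)--(iii), $T$ carries each of the distributions $m_K*(\gamma_1\times\dots\times\gamma_n)$ and $m_K*\omega_{ij}$ to a product distribution. Convolutions and shifts of product distributions are product distributions, so the $L_j$ are independent.

Conversely, suppose that the $L_j$ are independent.

\smallskip
\emph{1. A group on which both decompositions act.} Let $\mathcal U$ be the closure in $L^2$ of the set of random variables $t\,(\xi,y)$, where $t\in\mathbb T$ and $y\in Y$. This is a multiplicative group. Write the quotient $\cV=\mathcal U/\mathbb T$ additively. Since $\mathbb T$ is divisible, there is a homomorphic section $v\mapsto F_v$ of $\mathcal U\to\cV$, which need not be continuous. The function $f(v)=\mathbf EF_v$ is positive definite on $\cV$. The quotient of the $L^2$ metric is
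$$d(v,v')=\sqrt{2-2|f(v-v')|},$$
and it is complete. The natural homomorphism $\iota:Y\to\cV$ is continuous and has dense range. We have $\hat\mu=\chi\cdot(f\circ\iota)$, where $\chi$ is a possibly discontinuous character of $Y$.

Let $\cV_i$ be the closure of $\iota(Y_i)$. If $v_i\in\cV_i$, then $F_{v_i}$ is a function of $\xi_i$. Hence $f(\sum v_i)=\prod f(v_i)$, and in particular $d(v_i,0)\le d(\sum_kv_k,0)$. The sum of the $\cV_i$ is therefore direct and closed. It is also dense, so $\cV=\bigoplus\cV_i$. Since $T$ is injective, $\wt T$ has dense range. The same argument then gives $\cV=\bigoplus\cV_j'$, where $\cV'_j$ is the closure of $\iota\wt T(Z_j^*)$, and $f$ factorizes along this decomposition too. Let $e_i$ and $e'_j$ be the corresponding projections.

The subgroup $V$ generated by $P=\{v:f(v)\ne0\}$ is invariant under these projections. Apply Lemma \ref{core} to the restriction of $f$ to $V$, and let $N$, $Q$, $g$ be as in that lemma.

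\smallskip
\emph{2. The Haar factors.} Let $\kappa$ be a homomorphism into $\cV$ with dense range. Then $\kappa^{-1}(V)$ is generated by $\kappa^{-1}(P)$. Indeed, let $\kappa w=a_1+\dots+a_r$ with $a_k\in P$. Since $P$ is open and contains $0$, we can choose $\kappa w_k\in P$ so close to $a_k$ that $\kappa(w-\sum w_k)\in P$.

Put $K_i=K(\mu_i)$ and $H_i=A(Y_i,K_i)$. Define $K'_j$ and $H'_j$ in the same way from the distribution of $L_j$. Taking $\kappa=\iota$ and $\kappa=\iota\wt T$, we find
$$\iota^{-1}(V)=\prod H_i,\qquad (\iota\wt T)^{-1}(V)=\prod H'_j.$$
Thus the compact groups $T(\prod K_i)$ and $\prod K'_j$ have the same annihilator. This proves (i).

\smallskip
\emph{3. The Gaussian factors.} Since $0\le Q\le-\ln|f|$ on $P$, the quadratic form $Q\circ\iota$ is continuous on the open subgroup $H_i$. Write it as $\|r(y)\|^2$, and extend the homomorphism $r$ to $Y_i$, using the divisibility of a Hilbert space. We obtain a continuous nonnegative quadratic form $\varphi_i$ on $Y_i$. Condition (ii) follows from Lemma \ref{core}(a).

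\smallskip
\emph{4. The remaining factors.} Put $g_{ij}(y)=g(e'_j\iota y)$ for $y\in H_i$, and $g_{ij}(y)=0$ for $y\in Y_i\setminus H_i$. These functions are positive definite. On $H_i$ we have $\prod_jg_{ij}=g\circ\iota$, so $|g_{ij}|\ge|\hat\mu_i|$. By Lemma \ref{phase}, $g_{ij}$ is a character times the characteristic function of a distribution $\omega_{ij}$ on $X_i$.

Let $l\ne j$ and $v\in H'_l$. The element $w=\iota\wt Tv$ lies in $e'_lV$, and $e_iw=\iota\wt\alpha_{li}v$. Hence
$$e'_j\iota\wt\alpha_{li}v=e'_je_iw=-c_{ij}w\in N.$$
Therefore $|\hat\omega_{ij}|=1$ on the subgroup $\sum_{l\ne j}\wt\alpha_{li}H'_l$, whose annihilator is $W_{ij}$. After a shift, $\omega_{ij}$ is supported in $W_{ij}$.

We have obtained $\hat\mu_i=\chi_i\,\hat m_{K_i}e^{-\varphi_i}\prod_j\hat\omega_{ij}$ with a character $\chi_i$ of $Y_i$. The other functions in this identity are continuous and nonzero near $0$. So $\chi_i$ is continuous, and \eqref{dec} follows.
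\end{proof}

\section{Description of the distributions in the Heyde theorem}

From now on $L_1$ and $L_2$ are the forms \eqref{forms}. Put
$$\beta=I-\alpha,\qquad\sigma=I+\alpha,\qquad \Lambda(x_1,x_2)=(x_1+x_2,\,x_1+\alpha x_2),\qquad J(a,b)=(a,-b).$$
Call $(\mu_1,\mu_2)$ a \emph{Heyde pair} if the conditional distribution of $L_2$ given $L_1$ is symmetric. This means that $\Lambda(\mu_1\times\mu_2)$ is $J$-invariant or, equivalently, that the Heyde equation holds:
\begin{equation}\label{heyde}
\hat\mu_1(u+v)\hat\mu_2(u+\wt\alpha v)=\hat\mu_1(u-v)\hat\mu_2(u-\wt\alpha v),\qquad u,v\in Y.
\end{equation}
Heyde pairs are closed under coordinatewise convolution. Note also that
\begin{equation}\label{swap}
J\Lambda(x_1,x_2)=\Lambda(x_1-z,x_2+z)\quad\Longleftrightarrow\quad\beta z=2(x_1+\alpha x_2).
\end{equation}

Let $K_1$ and $K_2$ be compact subgroups, and put $K_0=K_1\cap K_2$. The elements of $\Lambda(K_1\times K_2)$ with zero first coordinate are $(0,\beta k)$, $k\in K_0$. Hence $\Lambda(K_1\times K_2)$ is $J$-invariant if and only if
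\begin{equation}\label{adm}
2K_1+2\alpha K_2\subset\beta K_0.
\end{equation}
Since $2x=2\alpha x+2\beta x$, condition \eqref{adm} implies $2K_j\subset\beta K_j$ and $2\alpha K_j\subset\beta K_j$ for $j=0,1,2$. If \eqref{H} holds, $\beta$ is then injective on each $K_j$. In this situation consider the closed subgroups
$$W_0=\{x:\sigma x\in\beta K_0\},\qquad W_1=\{x:2x\in\beta K_2\},\qquad W_2=\{x:2\alpha x\in\beta K_1\}.$$
Define continuous endomorphisms $s_1$ of $W_1$ and $s_2$ of $W_2$ by
$$s_1x=x-k\quad(k\in K_2,\ \beta k=2x),\qquad s_2x=x+k\quad(k\in K_1,\ \beta k=2\alpha x).$$

\begin{theorem}\label{th2}
Let $X$ be a second countable locally compact Abelian group, and let $\alpha$ be a topological automorphism of $X$ satisfying \eqref{H}. Then $(\mu_1,\mu_2)$ is a Heyde pair if and only if
$$\mu_j=m_{K_j}*\gamma_j*\lambda*\omega_j*E_{x_j},\qquad j=1,2,$$
where $x_j\in X$ and the following conditions hold.
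\begin{enumerate}
\item[\rm(i)] $K_1$ and $K_2$ are compact subgroups satisfying \eqref{adm}.
\item[\rm(ii)] The $\gamma_j$ are symmetric Gaussian distributions, $\hat\gamma_j=e^{-\varphi_j}$, and
$$\varphi_1(u+v)+\varphi_2(u+\wt\alpha v)=\varphi_1(u-v)+\varphi_2(u-\wt\alpha v)$$
whenever $u+v\in A(Y,K_1)$ and $u+\wt\alpha v\in A(Y,K_2)$.
\item[\rm(iii)] $\lambda$ is an arbitrary distribution supported in $W_0$.
\item[\rm(iv)] $\omega_j$ is supported in $W_j$, and for some $z\in X$ with $\beta z=2(x_1+\alpha x_2)$,
$$m_{K_1}*s_1(\omega_1)*E_{-z}=m_{K_1}*\omega_1,\qquad m_{K_2}*s_2(\omega_2)*E_{z}=m_{K_2}*\omega_2.$$
\end{enumerate}
\end{theorem}

Two more lemmas are needed. The first also covers independent forms, for use in Section 4.

\begin{lemma}\label{red}
Suppose that either $\tau=2$ and $(\mu_1,\mu_2)$ is a Heyde pair, or $\tau=1$ and $L_1$, $L_2$ are independent. Assume that $K\cap\Ker\beta=\{0\}$ for every compact subgroup $K$ with $\tau K\subset\beta K$. Then $\mu_1$ and $\mu_2$ are supported in cosets of a closed subgroup $X'$ such that $X'\cap\Ker\beta=\{0\}$.
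\end{lemma}

\begin{proof}
In this proof we omit the tildes on adjoint maps. Put
$$f_j=|\hat\mu_j|^2,\qquad M=\{y:f_1(y)=f_2(y)=1\},\qquad X'=A(X,M).$$
Each $\mu_j$ is supported in a coset of $X'$. The $f_j$ are even and satisfy
\begin{equation}\label{eqs}
f_1(u+v)f_2(u+\alpha v)=\begin{cases}f_1(u-v)f_2(u-\alpha v),&\tau=2,\\ f_1(u)f_2(u)f_1(v)f_2(\alpha v),&\tau=1.\end{cases}
\end{equation}
The substitutions $(u,v)=(-\alpha y,y)$ and $(u,v)=(y,-y)$ give
\begin{align}
f_1(\beta y)&=f_1(\sigma y)f_2(2\alpha y),& f_2(\beta y)&=f_1(2y)f_2(\sigma y)&&(\tau=2),\label{sub2}\\
f_1(\beta y)&=f_1(y)f_1(\alpha y)f_2(\alpha y)^2,& f_2(\beta y)&=f_1(y)^2f_2(y)f_2(\alpha y)&&(\tau=1).\label{sub1}
\end{align}
Since $2y=\beta y+\sigma y$, in both cases
\begin{equation}\label{M}
\beta y\in M\ \Longrightarrow\ \tau y\in M.
\end{equation}

Call a subgroup of $Y$ \emph{good} if each of its elements has the form $\beta y+h$, where $h\in M$ and $\tau y$ belongs to the same subgroup. The subgroup $M$ is good, and sums of good subgroups are good. Let $R$ be the largest good subgroup. Then $M\subset R\subset\beta Y+M$, and \eqref{M} yields
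\begin{equation}\label{R}
\beta y\in R\ \Longrightarrow\ \tau y\in R.
\end{equation}
If $\tau=2$, the subgroup $\{2y:\sigma y\in M\}$ is good, because $2y=\beta y+\sigma y$. So in that case $\sigma y\in M$ implies $2y\in R$. We show that $\{y:\tau^3y\in R\}$ is open.

\smallskip
\emph{1. The largest compact connected subgroup $Y_c$ of $Y$ lies in $R$.} We have $\alpha Y_c=2Y_c=Y_c$. Put $\nu_j=\mu_j*\bar\mu_j$, and integrate with respect to $m_{Y_c}$. Since $\beta Y_c\subset Y_c$,
$$\int f_j(\beta y)=\nu_j(A(X,\beta Y_c))\ge\nu_j(A(X,Y_c))=\int f_j(y).$$
For $\tau=2$, formula \eqref{sub2} now gives
$$\int f_2(2\alpha y)+\int f_1(2y)=\int f_2+\int f_1\le\int f_1(\sigma y)f_2(2\alpha y)+\int f_1(2y)f_2(\sigma y).$$
As $0\le f_j\le1$, this forces $\sigma y\in M$ for all $y\in Y_c$ near zero. By connectedness, $\sigma Y_c\subset M$, and so $Y_c=2Y_c\subset R$. For $\tau=1$, the first formula in \eqref{sub1} gives $Y_c=\alpha Y_c\subset M$ in the same way.

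\smallskip
\emph{2. The identity component $Y_0$ of $Y$ lies in $R$.} The map $\beta$ acts linearly on $Y_0/Y_c\cong\mathbb R^n$. Hence $Y'=\beta^nY_0+Y_c$ satisfies $Y'=\beta Y'+Y_c$. By step 1, $Y'+R$ is good, so $\beta^nY_0\subset R$. Applying \eqref{R} $n$ times, we get $Y_0=\tau^nY_0\subset R$.

\smallskip
\emph{3. Small compact subgroups.} By the structure theorem, each neighborhood of zero in $Y$ contains a compact subgroup $U$ such that $U+Y_0$ is open. Put $U_r=\sum_{|k|\le r}\alpha^kU$, and choose $U$ so small that $f_1,f_2>0$ on $U_4$. Let $\psi_j=\ln f_j$ on $U_4$, and write $\Delta_h\psi(y)=\psi(y+h)-\psi(y)$.

Take logarithms in \eqref{eqs} for $u,v\in U_3$. If $\tau=2$, the terms with arguments $u+v$, $u+\alpha v$, $u-v$, $u-\alpha v$ are annihilated by differences in $(u,v)$ along $(h,-h)$, $(-\alpha h,h)$, $(h,h)$, $(\alpha h,h)$, respectively. If $\tau=1$, we use $(0,h)$ and $(h,0)$ for the right-hand side instead. Eliminating all terms but one, we obtain on $U_3$, for $h_1,h_2,h_3\in U_2$,
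\begin{align*}
\Delta_{\sigma h_1}\Delta_{2h_2}\Delta_{\beta h_3}\psi_1&=\Delta_{2\alpha h_1}\Delta_{\sigma h_2}\Delta_{\beta h_3}\psi_2=0&&(\tau=2),\\
\Delta_{h_1}\Delta_{h_2}\Delta_{\beta h_3}\psi_1&=\Delta_{\alpha h_1}\Delta_{h_2}\Delta_{\beta h_3}\psi_2=0&&(\tau=1).
\end{align*}
Thus $\Delta_w^3\psi_j=0$ on $U_3$ for $w\in2\sigma\beta U$ if $\tau=2$, and for $w\in\beta U$ if $\tau=1$. The function $k\mapsto\psi_j(kw)$ is then a bounded polynomial vanishing at $0$. Hence $w\in M$. By \eqref{M}, $4\sigma U\subset M$ if $\tau=2$, and $U\subset M$ if $\tau=1$. In both cases $\tau^3U\subset R$.

\smallskip
The subgroup $H=\{y:\tau^3y\in R\}$ contains $U+Y_0$, so it is open, and $K=A(X,H)$ is compact. By \eqref{R}, $\beta y\in H$ implies $\tau y\in H$. This means $A(Y,\beta K)\subset A(Y,\tau K)$, that is, $\tau K\subset\beta K$. Let $x\in X'\cap\Ker\beta$. Then $x$ annihilates $\beta Y+M\supset R$, so $\tau^3x\in K\cap\Ker\beta=\{0\}$. If $\tau=2$, the hypothesis applied to subgroups of order $2$ shows that $\Ker\beta$ has no elements of order $2$. Hence $x=0$ in both cases.
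\end{proof}

\begin{lemma}\label{refl}
Assume \eqref{H} and \eqref{adm}. Let $\lambda_1,\lambda_2$ be supported in $W_0$, let $\omega_j$ be supported in $W_j$, and let $\beta z=2(x_1+\alpha x_2)$. Put $\pi_j=m_{K_j}*\lambda_j*\omega_j*E_{x_j}$ and
$$\pi_1^*=m_{K_1}*\lambda_2*s_1(\omega_1)*E_{x_1-z},\qquad \pi_2^*=m_{K_2}*\lambda_1*s_2(\omega_2)*E_{x_2+z}.$$
Then $J\Lambda(\pi_1\times\pi_2)=\Lambda(\pi_1^*\times\pi_2^*)$.
\end{lemma}

\begin{proof}
Compute modulo the $J$-invariant subgroup $\Lambda(K_1\times K_2)$, using \eqref{swap}. For $x\in W_1$ we have $J\Lambda(x,0)\equiv\Lambda(s_1x,0)$. For $x\in W_2$ we have $J\Lambda(0,x)\equiv\Lambda(0,s_2x)$. If $x\in W_0$ and $\sigma x=\beta k$ with $k\in K_0$, then $2x=\beta(x+k)$. So $J\Lambda(x,0)=\Lambda(-k,x+k)\equiv\Lambda(0,x)$, and hence $J\Lambda(0,x)\equiv\Lambda(x,0)$. Apply these relations to the factors of $\pi_1\times\pi_2$, and apply \eqref{swap} to $(x_1,x_2)$.
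\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that (i)--(iv) hold. By (i) and (ii), $(m_{K_1}*\gamma_1,m_{K_2}*\gamma_2)$ is a Heyde pair. By (iv) and Lemma \ref{refl} with $\lambda_1=\lambda_2=\lambda$, so is $(\pi_1,\pi_2)$. Their convolution is $(\mu_1,\mu_2)$.

Conversely, let $(\mu_1,\mu_2)$ be a Heyde pair. Take $X'$ from Lemma \ref{red}, and put $K_j=K(\mu_j)\subset X'$ and $K=K_1\times K_2$.

\smallskip
\emph{1. Application of Theorem \ref{th1}.} Put $\Pi(a,b)=(b-\alpha a,a-b)$ and $T=\Pi J\Lambda$. Then
$$\Pi\Lambda(x_1,x_2)=(\beta x_1,\beta x_2),\qquad T(x_1,x_2)=(-\sigma x_1-2\alpha x_2,\ 2x_1+\sigma x_2).$$
The vector $T(\xi_1,\xi_2)$ is distributed as $(\beta\xi_1,\beta\xi_2)$, so its coordinates are independent. The maps $\Lambda$ and $\Pi\Lambda$ are injective on $X'\times X'$. So is $T$: the sum of its coordinates is $\beta(x_1+x_2)$, and $T(x,-x)=(-\beta x,\beta x)$. Apply Theorem \ref{th1} to $T:X'\times X'\to X\times X$ and to shifts of $\xi_1$, $\xi_2$ with values in $X'$. We keep the notation of its proof. By restricting characters, we regard $\iota$ as defined on $Y\times Y$ and $\varphi_j$ as defined on $Y$.

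\smallskip
\emph{2. Conditions {\rm(i)} and {\rm(ii)}.} The homomorphism $\iota\wt\Lambda$ has dense range, and \eqref{heyde} gives $|f\circ\iota\wt\Lambda\wt J|=|f\circ\iota\wt\Lambda|$. So the formula $S\iota\wt\Lambda=\iota\wt\Lambda\wt J$ defines an involutive automorphism $S$ of $\cV$ that preserves $|f|$. We have $S\iota\wt\Lambda\wt\Pi=\iota\wt T$. Since $\beta$ is injective on $X'$, the image of the $j$th copy of $Y$ under $\iota\wt\Lambda\wt\Pi$ is dense in $\cV_j$. Hence $S\cV_j=\cV'_j$ and $e'_j=Se_jS$.

It follows that $SV=V$ and $SN=N$, and Lemma \ref{core}(c) gives $Q\circ S=Q$. The equality $SV=V$ says that the annihilator $(\iota\wt\Lambda)^{-1}(V)$ of $\Lambda K$ is $\wt J$-invariant. This is (i). The equality $Q\circ S=Q$ is (ii).

\smallskip
\emph{3. The other factors.} Now $TK=\Pi\Lambda K=\beta K_1\times\beta K_2$. The subgroups of Theorem \ref{th1}(iii) are therefore
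$$W_{jj}=W_j\cap X',\qquad W_{12}=\{x\in X':\sigma x\in\beta K_1\},\qquad W_{21}=\{x\in X':\sigma x\in\beta K_2\}.$$
Since $T$ is injective on $X'\times X'$, we have $W_{j1}\cap W_{j2}=K_j$. Also $s_jW_{jj}\subset W_{jj}$ and $W_0\cap X'\subset W_{12}\cap W_{21}$.

If $\sigma x=\beta k$ with $k\in K_1$, then $\sigma(x+k)=2k\in\beta K_0$. If $\sigma x=\beta k$ with $k\in K_2$, then $\sigma(x-k)=-2\alpha k\in\beta K_0$. In both cases $k$ depends continuously on $x$. So $\omega_{12}$ and $\omega_{21}$ can be replaced in \eqref{dec} by distributions $\lambda_1$ and $\lambda_2$ supported in $W_0\cap X'$. With $\omega_j=\omega_{jj}$ we get
$$\mu_j=\gamma_j*\pi_j,\qquad \pi_j=m_{K_j}*\lambda_j*\omega_j*E_{x_j}.$$
Cancelling the Gaussian factors in \eqref{heyde} by means of (i) and (ii), we see that $(\pi_1,\pi_2)$ is a Heyde pair.

\smallskip
\emph{4. Conditions {\rm(iii)} and {\rm(iv)}.} Put $x=(x_1,x_2)$. The distribution $\Lambda(\pi_1\times\pi_2)$ is concentrated on $\Lambda x+\Lambda(X'\times X')$. Lemma \ref{refl}, applied with zero shifts, shows that $J\Lambda(\pi_1\times\pi_2)$ is concentrated on $J\Lambda x+\Lambda(X'\times X')$. The two cosets must coincide. Hence $J\Lambda x-\Lambda x=\Lambda(-z,z)$ for some $z\in X'$, that is, $\beta z=2(x_1+\alpha x_2)$. Lemma \ref{refl} and the injectivity of $\Lambda$ on $x+X'\times X'$ now give $\pi_j=\pi_j^*$.

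In particular,
$$\lambda_2*\omega_2=\lambda_1*s_2(\omega_2)*E_z\quad\text{on }X'/K_2.$$
The addition map $(W_{21}/K_2)\times(W_{22}/K_2)\to X'/K_2$ is injective. Therefore $z=z'+z''$ with $z'\in W_{21}$ and $z''\in W_{22}$, and
\begin{equation}\label{last}
\lambda_2=\lambda_1*E_{z'},\qquad\omega_2=s_2(\omega_2)*E_{z''}\quad\text{on }X'/K_2.
\end{equation}
After changing $x_2$, we may thus assume that $\lambda_2=\lambda_1=\lambda$. Repeat the argument of this step for the new representation. The first equality in \eqref{last} then shows that $z'\in K(\mu_2)=K_2$, and the second becomes the condition on $\omega_2$ in (iv). The condition on $\omega_1$ follows from $\pi_1=\pi_1^*$ in the same way.
\end{proof}

When $K_1=K_2=\{0\}$, we have $W_0=\Ker(I+\alpha)$ and $W_1=W_2=G$. These are the familiar sources of non-Gaussian solutions. In general $K_1$ and $K_2$ may differ, and $\omega_j$ may be nontrivial even if $G=\{0\}$. For example, let $X=\mathbb Q_p$, let $\alpha$ be multiplication by $p^k$ with $k\ge1$, and let $p$ be odd. Take $K_1=p^a\mathbb Z_p$ with $0\le a\le k$, and $K_2=\mathbb Z_p$. Then $\omega_1$ can be any symmetric distribution on $\mathbb Z_p$, and $\omega_2$ any distribution on $p^{a-k}\mathbb Z_p$ (compare \cite{F15a}).

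On many groups \eqref{H} holds for every $\alpha$. Suppose that $X$ has no elements of order $2$ and that each compact subgroup $K$ is a product, over the primes $p$, of finitely generated $\mathbb Z_p$-modules $K_{(p)}$. If $2K\subset\beta K$, then the quotient $\beta K_{(p)}$ of $K_{(p)}$ contains a copy of $K_{(p)}$. Comparing ranks, and then the orders of the torsion parts, we see that $\beta$ is injective on $K$. In particular, we obtain the following extension of the description in \cite{F26} to all countable discrete groups without elements of order $2$.

\begin{corollary}
Let $X=\mathbb R^n\times D$, where $D$ is a countable discrete Abelian group without elements of order $2$, and let $\alpha$ be any topological automorphism of $X$. The Heyde pairs are exactly the pairs
$$\mu_j=\gamma_j*m_K*\lambda*E_{x_j},\qquad j=1,2,$$
where $(\gamma_1,\gamma_2)$ is a Heyde pair of symmetric Gaussian distributions on $\mathbb R^n$, $K$ is a finite subgroup with $(I-\alpha)K=K$, $\lambda$ is supported in $\{x:(I+\alpha)x\in K\}$, and $x_1+\alpha x_2=0$.
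\end{corollary}

\begin{proof}
Compact subgroups of $X$ are finite of odd order. So \eqref{adm} means that $K_1=K_2=K$ and $\beta K=K$, and then $\alpha K=K$. The group $X/K$ has no elements of order $2$, whence $W_1=W_2=K$. Condition (iv) reduces to $x_1+\alpha x_2\in K$, and we may change $x_1$ by an element of $K$. Finally, the quadratic identity in (ii) holds on a subgroup of finite index in $Y\times Y$, so it holds everywhere.
\end{proof}

\section{The groups and automorphisms for which the Heyde and Skitovich--Darmois theorems hold}

In this section $X$ is an arbitrary second countable locally compact Abelian group and $\alpha$ is an arbitrary topological automorphism of $X$.

\begin{theorem}\label{th3}
The symmetry of the conditional distribution of $L_2$ given $L_1$ implies $\mu_1,\mu_2\in\Gamma(X)*I(X)$ if and only if every compact subgroup $K$ with $2K\subset(I-\alpha)K$ has the following two properties:
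\begin{enumerate}
\item[\rm(i)] $I-\alpha$ is injective on $K$;
\item[\rm(ii)] if one of the elements $2x$, $2\alpha x$, $(I+\alpha)x$ belongs to $(I-\alpha)K$, then $x\in K$.
\end{enumerate}
\end{theorem}

For $K=\{0\}$, property (ii) gives the known necessary conditions $G=\{0\}$ and $\Ker(I+\alpha)=\{0\}$.

\begin{theorem}\label{th4}
The independence of $L_1$ and $L_2$ implies $\mu_1,\mu_2\in\Gamma(X)*I(X)$ if and only if every compact subgroup $K$ with $K\subset(I-\alpha)K$ is mapped bijectively onto itself both by $\alpha$ and by $I-\alpha$.
\end{theorem}

For $\alpha=-I$ this says that no compact subgroup $K$ with $2K=K$ has an element of order $2$. That is a form of Feldman's criterion for the Kac--Bernstein theorem \cite[\S7]{F08}. The counterexamples for both theorems come from the next lemma.

\begin{lemma}\label{ex}
Let $K$ be a compact subgroup of $X$, and put $\rho_x=\frac23E_0+\frac13E_x$.
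\begin{enumerate}
\item[\rm(a)] If $x\notin K$, then $m_K*\rho_x\notin\Gamma(X)*I(X)$.
\item[\rm(b)] If $F=K\cap\Ker\beta\ne\{0\}$, there is a distribution $\mu\notin\Gamma(X)*I(X)$ such that $\Lambda(\mu\times m_K)=\Lambda(m_K\times m_K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu\in\Gamma(X)*I(X)$ and $\hat\mu(y)\ne0$, then $|\hat\mu(ky)|=|\hat\mu(y)|^{k^2}$. So $\mu\notin\Gamma(X)*I(X)$ whenever $|\hat\mu|$ takes a value in $(0,1)$ and its nonzero values are bounded away from zero. This proves (a), since $|\hat\rho_x|\ge1/3$, and $|\hat\rho_x(y)|<1$ for any $y\in A(Y,K)$ with $(x,y)\ne1$.

For (b), choose a character $y_0$ that is nontrivial on $F$. Let $\mu$ have density $1+\frac12{\rm Re}\,(x,y_0)$ with respect to $m_K$. Then $\hat\mu$ takes finitely many values, and $\hat\mu(y_0)\in\{1/4,1/2\}$. Hence $\mu\notin\Gamma(X)*I(X)$. Since $\Lambda(k,-k)=0$ for $k\in F$ and $m_K$ is $F$-invariant,
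$$\Lambda(\mu\times m_K)=\Lambda((\mu*m_F)\times m_K)=\Lambda(m_K\times m_K).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Assume (i) and (ii). Property (i) is condition \eqref{H}, so Theorem \ref{th2} applies to any Heyde pair. We have $2K_0\subset\beta K_0$. By \eqref{adm} and (ii) for $K_0$, we get $K_1=K_2=K_0$. By (ii) again, $W_0$, $W_1$ and $W_2$ lie in $K_0$. Hence $\mu_j=m_{K_0}*\gamma_j*E_{x_j}$.

Conversely, let $2K\subset\beta K$. Then $K_1=K_2=K$ satisfy \eqref{adm}, so $(m_K,m_K)$ is a Heyde pair. If (i) fails for some such $K$, Lemma \ref{ex}(b) gives a Heyde pair $(\mu,m_K)$ with $\mu\notin\Gamma(X)*I(X)$. Suppose that (i) always holds, but (ii) fails for some $K$ and some $x\notin K$. According as $2x$, $2\alpha x$ or $\sigma x$ lies in $\beta K$, take
$$(m_K*\rho_x,\ m_K),\qquad(m_K,\ m_K*\rho_x),\qquad\text{or}\qquad(m_K*\rho_x,\ m_K*\rho_x).$$
Since $s_1$ and $s_2$ are now the identity modulo $K$, Theorem \ref{th2} with $x_1=x_2=z=0$ shows that this is a Heyde pair. Lemma \ref{ex}(a) completes the proof.
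\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Assume the condition of the theorem, and let $L_1$ and $L_2$ be independent. By Lemma \ref{red} with $\tau=1$, we may shift $\xi_1$ and $\xi_2$ into a closed subgroup $X'$ on which $\beta$ is injective. Apply Theorem \ref{th1} to $\Lambda:X'\times X'\to X\times X$. The equality $\Lambda(K_1\times K_2)=K_1'\times K_2'$ gives
$$K'_1=K_1+K_2,\qquad K_2'=K_1+\alpha K_2=\beta K_0,\qquad\text{where }K_0=K_1\cap K_2.$$
Thus $K_0\subset\beta K_0$, and by assumption $\alpha K_0=\beta K_0=K_0$. It follows that all the groups $K_j$, $K'_j$ and $W_{ij}$ equal $K_0$. Hence $\mu_j\in\Gamma(X)*I(X)$.

Conversely, let $K\subset\beta K$. Since $\Lambda(k,-k)=(0,\beta k)$ and $\Lambda(k,0)=(k,k)$, we have $\Lambda(K\times K)=K\times\beta K$. So the pair $(m_K,m_K)$ makes the forms independent. If $\beta$ is not injective on $K$, Lemma \ref{ex}(b) gives a counterexample. If there is $x\in\beta K\setminus K$, then $\Lambda(x,0)\equiv(x,0)$ modulo $K\times\beta K$, and the pair $(m_K*\rho_x,m_K)$ makes the forms independent. Finally, let $\beta K=K$, so that $\alpha K\subset K$. If $\alpha K\ne K$, there is $x\notin K$ with $\alpha x\in K$. Then $\Lambda(0,x)\equiv(x,0)$ modulo $K\times K$, and the pair $(m_K,m_K*\rho_x)$ makes the forms independent. In the last two cases Lemma \ref{ex}(a) applies.
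\end{proof}

On compact groups, when $I-\alpha$ is invertible, the criterion of Theorem \ref{th3} is arithmetic.

\begin{corollary}\label{comp}
Let $X$ be compact, let $I-\alpha$ be a topological automorphism, and put $\delta=(I+\alpha)(I-\alpha)^{-1}$. All Heyde pairs lie in $\Gamma(X)*I(X)$ if and only if for each $y\in Y$ there is a polynomial $q$ with integer coefficients such that $y=(\wt\delta^{\,3}-\wt\delta)\,q(\wt\delta)\,y$.
\end{corollary}

\begin{proof}
We have $2\beta^{-1}=\delta+I$ and $2\alpha\beta^{-1}=\delta-I$. So $2K\subset\beta K$ means $\delta K\subset K$, and property (ii) of Theorem \ref{th3} means that $\delta^3-\delta$ is injective on $X/K$. By duality, the criterion says that $\wt\delta^{\,3}-\wt\delta$ is surjective on every $\wt\delta$-invariant subgroup of $Y$. It suffices to check this on the subgroups $\mathbb Z[\wt\delta\,]y$.
\end{proof}

It is shown in \cite{F21} that the Heyde theorem, as a statement about all $\alpha$ with $\Ker(I+\alpha)=\{0\}$, fails on compact connected groups. By Corollary \ref{comp}, it can nevertheless hold on such a group for a suitable $\alpha$, with nondegenerate solutions. Let $Y=\mathbb Z[1/\sqrt2\,]$, so that $X$ is the square of the dyadic solenoid, and let $\wt\alpha$ be multiplication by $2\sqrt2-3$. Then $I-\wt\alpha$ is invertible and $\wt\delta$ is multiplication by $1/\sqrt2$. The polynomial $q(t)=-4t$ works for every $y$. Here $(m_X,m_X)$ is a Heyde pair, and so is the Gaussian pair with $\varphi_1(y)=(3-2\sqrt2)y^2$ and $\varphi_2(y)=y^2$.

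If \eqref{H} fails for a subgroup $K$ and $F=K\cap\Ker(I-\alpha)$, then $(\mu,m_K)$ is a Heyde pair for every $\mu$ with $\mu*m_F=m_K$, by the proof of Lemma \ref{ex}(b). Part of the distribution is then invisible to the forms. The counterexample on $\mathbb T^2$ in \cite{F24}, where $\det(I-\alpha)=5$, also belongs to the case where \eqref{H} fails. Theorem \ref{th3} covers this case, but Theorem \ref{th2} does not, which leaves the following question.

\begin{problem}
Describe all Heyde pairs when condition \eqref{H} fails.
\end{problem}

\end{document}
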